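# Sharp Constants and Bounded Noise for Answering Multiple Differentially Private Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazi, Kumar and Manurangsi showed that $k$ sensitivity-one queries can be answered with $(\varepsilon,\delta)$-differential privacy and expected maximum error $O(\varepsilon^{-1}\sqrt{k\log(1/\delta)})$. They asked whether this bound can hold with probability one for all $\delta$. We show that it can for all $\delta\ge e^{-O(k)}$, even for adaptive queries, and that it cannot beyond this range. We also determine the optimal expected error up to a factor $1+o(1)$, with lower bounds against all mechanisms. For fixed $\varepsilon\le1$ and $\delta\le 1/10$, the optimum is asymptotically $\pi$ times the standard deviation of the optimally calibrated Gaussian mechanism. For $\delta=e^{-\lambda k}$ it is asymptotically $\Psi(\lambda)k/\varepsilon$, for an explicit function $\Psi$. In the latter regime, approximate privacy beats pure privacy to leading order exactly when $\lambda<\ln2-\frac12$.

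## 1. Introduction

A query $q$ has *sensitivity one* if $|q(X)-q(X')|\le1$ for all neighboring datasets $X,X'$. A mechanism $\mathcal M$ is $(\varepsilon,\delta)$-DP if
$$\Pr[\mathcal M(X)\in S]\le e^\varepsilon\Pr[\mathcal M(X')\in S]+\delta$$
for all neighbors and all events $S$. The *error* of answers $y_1,\dots,y_k$ is $\max_i|y_i-q_i(X)|$. Queries are *adaptive* if an analyst chooses $q_i$ after seeing $y_1,\dots,y_{i-1}$. Privacy is then required of the transcript, for every analyst.

Let $\mathsf E=\mathsf E(k,\varepsilon,\delta)$ be the infimum of all $\alpha$ such that every family of $k$ sensitivity-one queries has an $(\varepsilon,\delta)$-DP mechanism with expected error at most $\alpha$ on every dataset. Define $\mathsf W\ge \mathsf E$ in the same way, but require error at most $\alpha$ with probability one.

Our upper bounds hold for adaptive queries and any neighboring relation. Our lower bounds use only the $k$ column sums of a dataset in $\{0,1\}^{n\times k}$, where $n$ is large and neighbors differ in one row.

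### 1.1 Previous results

Write $\mathrm{err}=\varepsilon^{-1}\sqrt{k\log(1/\delta)}$, with $\varepsilon\le1$ and $\delta\le1/2$.

- For $\delta=0$, the $\ell_\infty$-norm mechanism has expected error $k/\varepsilon$, which is optimal up to a constant factor [HT10, SU16].
- Steinke and Ullman [SU16] proved $\mathsf E=\Omega(\mathrm{err})$ for $\delta$ ranging from polynomially to exponentially small. They also proved $\mathsf E=O(\mathrm{err}\sqrt{\log\log k})$, which Ganesh and Zhao [GZ20] improved to $O(\mathrm{err}\sqrt{\log\log\log k})$.
- Ghazi, Kumar and Manurangsi [GKM21] proved $\mathsf E=O(\mathrm{err})$ for all $\delta$. Their mechanism needs all queries in advance, and its error is unbounded. They asked whether $\mathsf W=O(\mathrm{err})$.
- Dagan and Kur [DK22] proved $\mathsf W=O(\mathrm{err})$, for adaptive queries, when $\log(1/\delta)\le k/((\log k)^2(\log\log k)^4)$. They also showed that bounded i.i.d. noise with a unimodal density cannot cover the whole range $\delta\ge e^{-k}$.

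None of these results identifies the leading constant. For mean squared error and additive noise, the high-dimensional optimality of the Gaussian mechanism is studied in [DSZ21, WBP26].

### 1.2 New results

For $\varepsilon>0$ and $\delta\in(0,1)$, put
$$L=\ln\Big(1+\frac{e^\varepsilon-1}{\delta}\Big),\qquad\text{so that}\qquad \ln\frac\varepsilon\delta\le L\le\ln\frac1\delta+\varepsilon .$$
For $m\in[-1,1]$, let $I(m)=\frac{1+m}2\ln(1+m)+\frac{1-m}2\ln(1-m)$. Define
$$\Psi(\lambda)=\min_{a\ge0}\ (1+a\lambda)\int_0^1\frac{dm}{1+aI(m)},\qquad A=k\,\Psi(L/k).$$
Lemma 4 shows that $\min\{k,\sqrt{kL}\}\le A\le\min\{k,\pi\sqrt{2kL}\}$.

**Theorem 1 (mechanism).** Let $k\ge1$, $\varepsilon>0$ and $\delta,\theta\in(0,1)$. There is an $(\varepsilon,\delta)$-DP mechanism for $k$ adaptive sensitivity-one queries that adds data-independent noise and has error at most
$$\frac{A}{(1-\theta)\varepsilon}+T .$$
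Here $T$ is a random variable with $0\le T\le L/(\theta\varepsilon)$ always and $\Pr[T>t]\le e^{-\theta\varepsilon t}$. Optimizing $\theta$ gives
$$\mathsf E\le\frac{(\sqrt A+1)^2}{\varepsilon},\qquad \mathsf W\le\frac{(\sqrt A+\sqrt L)^2}{\varepsilon}.$$

**Theorem 2 (lower bounds).** Let $\varepsilon\le1$ and $\mu=\min\{k,L\}$. For an absolute constant $C$,
$$\mathsf E\ge(1-C\mu^{-1/4})\frac A\varepsilon,\qquad \mathsf W\ge(1-C\mu^{-1/4})\frac{A+L}{\varepsilon},\qquad \mathsf W\ge\frac{L-2}\varepsilon .$$

The last inequality is the familiar one-query bound (compare [GDGK18]). For $\varepsilon\le1$, the two theorems and Lemma 4 have the following consequences.

1. **The question of [GKM21] is settled.** We always have $\mathsf W\le(2\pi\sqrt{2kL}+2L)/\varepsilon$. This is tight up to a constant factor, for every $k$, once $L$ exceeds an absolute constant. In particular, $\mathsf W=O(\mathrm{err})$ for $e^{-O(k)}\le\delta\le1/2$. For fixed $\varepsilon$, this fails when $\log(1/\delta)/k\to\infty$.

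2. **The expected error is determined asymptotically.** Whenever $k,L\to\infty$, at any relative rate, $\mathsf E\sim k\Psi(L/k)/\varepsilon$.

3. **Bounded error costs nothing to leading order when $L=o(k)$.** If also $L\to\infty$, then $\mathsf E\sim\mathsf W\sim\pi\sqrt{2kL}/\varepsilon$.

4. **There is a phase transition.** For fixed $\varepsilon$ and $\delta=e^{-\lambda k}$, we have $\mathsf E\sim k/\varepsilon$, the error of the pure-DP mechanism, if and only if $\lambda\ge\ln2-\frac12$.

It remains to treat fixed $\varepsilon$ and $\delta$. Let $\bar\Phi$ be the standard normal tail function, and put
$$H(\sigma)=\bar\Phi\Big(\varepsilon\sigma-\frac1{2\sigma}\Big)-e^\varepsilon\,\bar\Phi\Big(\varepsilon\sigma+\frac1{2\sigma}\Big).$$
Let $\sigma_*$ solve $H(\sigma_*)=\delta$. Then $\sigma_*\sqrt k$ is the least standard deviation for which the Gaussian mechanism is $(\varepsilon,\delta)$-DP [BW18]. That mechanism has expected error asymptotic to $\sqrt{2\ln k}\,\sigma_*\sqrt k$. The optimal mechanism replaces the union-bound factor $\sqrt{2\ln k}$ by $\pi$.

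**Theorem 3 (fixed privacy parameters).** Fix $\varepsilon>0$ and $\delta\in(0,1)$. As $k\to\infty$, we have $\mathsf W\sim\pi\sigma_*\sqrt k$. If $\varepsilon\le1$ and $\delta\le1/10$, then also $\mathsf E\sim\pi\sigma_*\sqrt k$.

### 1.3 Ideas and credit

The noise in Theorem 1 is i.i.d. conditionally on a hidden radius. To compare neighboring datasets, we increase that radius by one, which keeps all $k$ shifted coordinates inside the support. This step is borrowed from the treatment of the noisy threshold in the sparse vector technique [DR14]. The mechanism also generalizes the description of the $\ell_\infty$-norm mechanism as uniform noise in a cube of random size [HT10, SU16].

The lower bound uses Hunt–Stein-style averaging, group privacy as in [SU16], and tests in the spirit of fingerprinting [BUV14]. The upper bound in Theorem 3 uses the $\cos^2$ density. This is the classical minimizer of Fisher information on an interval, a criterion applied to privacy in [FS19]. It is combined with a central limit argument of the kind in [DSZ21].

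The main new ingredients are the noise family of Section 3 and the matching tests of Section 4.

## 2. The function $\Psi$

The function $I$ is even, and $I'=\operatorname{artanh}$. The series $I(m)=\sum_{j\ge1}\frac{m^{2j}}{2j(2j-1)}$ gives $m^2/2\le I(m)\le m^2$. For $a\ge0$, put
$$h_a(m)=1+aI(m),\qquad G_a(m)=\int_0^m\frac{du}{h_a(u)},\qquad b_a=G_a(1).$$
Then
$$A=\min_{a\ge0}\,(k+aL)\,b_a. \tag{1}$$

**Lemma 4.** For $\lambda>0$, the minimum defining $\Psi(\lambda)$ is attained. Moreover:

- (a) $\min\{1,\sqrt\lambda\}\le\Psi(\lambda)\le\min\{1,\pi\sqrt{2\lambda}\}$.
- (b) $\Psi(\lambda)\sim\pi\sqrt{2\lambda}$ as $\lambda\to0$.
- (c) $\Psi(\lambda)=1$ if and only if $\lambda\ge\ln2-\frac12$.

*Proof.* For $a>0$, the bounds on $I$ give
$$\frac1{\sqrt{1+a}}\le\frac{\arctan\sqrt a}{\sqrt a}\le b_a\le\frac\pi{\sqrt{2a}}.$$
So $(1+a\lambda)b_a\to\infty$ as $a\to\infty$, and the minimum is attained.

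(a) We have $(1+a\lambda)b_a\ge\sqrt{(1+a\lambda)/(1+a)}\ge\min\{1,\sqrt\lambda\}$. For the upper bounds, take $a=0$ and $a=1/\lambda$.

(b) Substituting $m=u/\sqrt a$, dominated convergence gives $\sqrt a\,b_a\to\pi/\sqrt2$ as $a\to\infty$. As $\lambda\to0$, a minimizer $a$ satisfies $b_a\le\Psi(\lambda)\to0$, so $a\to\infty$. Hence $\Psi(\lambda)\ge2\sqrt{a\lambda}\,b_a\sim\pi\sqrt{2\lambda}$.

(c) Let $\lambda_*=\int_0^1I(m)\,dm=\ln2-\frac12$. Jensen's inequality gives $b_a\ge1/(1+a\lambda_*)$, so $\Psi(\lambda)=1$ for $\lambda\ge\lambda_*$. The derivative of $(1+a\lambda)b_a$ at $a=0$ is $\lambda-\lambda_*$, so $\Psi(\lambda)<1$ for $\lambda<\lambda_*$. ∎

## 3. The mechanism: proof of Theorem 1

Fix a minimizer $a$ in (1), and write $h=h_a$ and $G=G_a$. Set
$$\gamma=\theta\varepsilon,\qquad R=\frac{k+aL}{\varepsilon-\gamma},\qquad \bar t=\frac L\gamma .$$

> **Mechanism.** Draw $T$ once from the density $w(t)=\gamma e^{-\gamma t}/(1-e^{-L})$ on $(0,\bar t\,]$, and keep it secret. On query $q_i$, draw an independent $M_i\in(-1,1)$ with density proportional to $h(m)^{-2}$. Answer
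> $$y_i=q_i(X)+R\,G(M_i)+T\,M_i .$$

The error is at most $Rb_a+T=A/((1-\theta)\varepsilon)+T$, and $T$ satisfies the stated bounds. In particular, $\mathbb ET\le1/(\theta\varepsilon)$. The bounds on $\mathsf E$ and $\mathsf W$ then follow from the identity $\min_\theta\big(\frac{x}{1-\theta}+\frac y\theta\big)=(\sqrt x+\sqrt y)^2$. It remains to prove privacy.

### 3.1 One coordinate

Given $T=t$, one noise coordinate has density
$$f_t(z)=\frac{c}{h(m)\,(R+t\,h(m))}\qquad\text{for } |z|<Rb_a+t,$$
and zero elsewhere. Here $m=m(t,z)\in(-1,1)$ solves $z=RG(m)+tm$, and the constant $c$ does not depend on $t$. Inside the support, define
$$\ell(t,z,v)=-(\partial_t+v\,\partial_z)\ln f_t(z),\qquad \beta(t,m)=\frac{R\,(R+2t\,h(m))}{(R+t\,h(m))^2}\in(0,1].$$
Note that $\beta$ is even in $m$.

**Lemma 5.** For $t>0$ and $|v|\le1$,
$$R\,\ell(t,z,v)\le1+a\ln\big(1+\beta(t,m)\,vm\big).$$

*Proof.* Evaluate $h$ and $h'$ at $m$. Implicit differentiation gives $(\partial_t+v\partial_z)m=(v-m)h/(R+th)$. Therefore
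$$\ell=\frac h{R+th}+\Big(\frac{h'}h+\frac{th'}{R+th}\Big)\frac{(v-m)h}{R+th}.$$
Since $R/(R+th)\le\beta$,
$$R\ell=\frac{R}{R+th}\,h+\beta\,(v-m)h'\le\beta\,\big(h+(v-m)h'\big).$$
By the formula for $I$ and concavity of the logarithm,
$$h+(v-m)h'=1+a\Big[\frac{1+v}2\ln(1+m)+\frac{1-v}2\ln(1-m)\Big]\le1+a\ln(1+vm).$$
Finally, $\beta\le1$, and $\beta\ln(1+vm)\le\ln(1+\beta vm)$ by concavity again. ∎

### 3.2 Interpolating between neighbors

Fix neighbors $X,X'$ and an analyst. By conditioning on its coins, we may assume that the analyst is deterministic. For a transcript $y\in\mathbb R^k$, put
$$u_i=q_i(X),\qquad v_i=q_i(X)-q_i(X')\in[-1,1].$$
These are functions of $y_1,\dots,y_{i-1}$. For $s\in[0,1]$, let
$$P_s(t,y)=w(t)\prod_{i=1}^k f_t(y_i-u_i+sv_i),$$
with $P_s=0$ for $t\notin(0,\bar t\,]$. This is the joint density of $T$ and the transcript when the true answers are replaced by $u_i-sv_i$. Thus $P_0$ corresponds to $X$, and $P_1$ corresponds to $X'$.

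Translating $t$ does not change the marginal law of $y$. So it suffices to prove
$$\iint\big(P_0(t,y)-e^\varepsilon P_1(t+1,y)\big)_+\,dt\,dy\le\delta. \tag{2}$$

Where $P_s>0$, define
$$\Lambda_s(t,y)=\gamma+\sum_i\ell(t,\,y_i-u_i+sv_i,\,v_i),\qquad F_s=P_s\cdot(\Lambda_s-\varepsilon)_+ .$$
Set $F_s=0$ elsewhere.

**Step 1: bounding $F_s$.** Run the experiment $P_s$, and let
$$\Pi=\prod_i\big(1+\beta(T,M_i)\,v_iM_i\big)>0.$$
Given $T,M_1,\dots,M_{i-1}$, the number $v_i$ is fixed and $\beta(T,M_i)M_i$ is symmetric. Hence $\mathbb E\,\Pi=1$.

By Lemma 5 and the identity $\varepsilon-\gamma=(k+aL)/R$,
$$\Lambda_s-\varepsilon\le\frac aR\ln\big(\Pi e^{-L}\big).$$
Now use $(\ln x)_+\le x$, then $a/R\le(\varepsilon-\gamma)/L$, and then $Le^L\ge e^L-1$. We obtain
$$\iint F_s\,dt\,dy\le\frac{\varepsilon-\gamma}{Le^{L}}\le\frac{\varepsilon-\gamma}{e^L-1}. \tag{3}$$

**Step 2: integrating along a path.** Fix $(t,y)$ with $P_0(t,y)>0$. Then $|y_i-u_i|<Rb_a+t$ for every $i$, so
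$$|y_i-u_i+sv_i|<Rb_a+t+s\qquad\text{for all }s\ge0.$$
Consequently $s\mapsto P_s(t+s,y)$ is positive and smooth for $0\le s\le\min\{1,\bar t-t\}$. On this interval,
$$-\frac{d}{ds}\Big[e^{\varepsilon s}P_s(t+s,y)\Big]=e^{\varepsilon s}P_s(t+s,y)\big(\Lambda_s(t+s,y)-\varepsilon\big)\le e^{\varepsilon s}F_s(t+s,y).$$
Integrating over the interval gives
$$\big(P_0(t,y)-e^\varepsilon P_1(t+1,y)\big)_+\le\int_0^1e^{\varepsilon s}F_s(t+s,y)\,ds+\mathbf 1_{\{0\le\bar t-t<1\}}\,e^{\varepsilon(\bar t-t)}P_{\bar t-t}(\bar t,y).$$
This inequality also holds, trivially, when $P_0(t,y)=0$.

For every $s$, we have $\int P_s(\bar t,y)\,dy=w(\bar t)=\gamma/(e^L-1)$. Integrating over $(t,y)$ and using (3), the left side of (2) is at most
$$\int_0^1e^{\varepsilon s}\,ds\cdot\frac{(\varepsilon-\gamma)+\gamma}{e^L-1}=\frac{e^\varepsilon-1}{e^L-1}=\delta .$$
This proves Theorem 1. ∎

## 4. Lower bounds: proof of Theorem 2

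### 4.1 Reduction to a single noise distribution

Call a random vector $Z\in\mathbb R^k$ *admissible* if
$$\mathbb E\,\phi(Z+v)\le e^\varepsilon\,\mathbb E\,\phi(Z)+\delta \tag{4}$$
for all $v\in\{\pm1\}^k$ and all Borel functions $\phi:\mathbb R^k\to[0,1]$. Iterating (4) gives, for every integer $g\ge0$,
$$\mathbb E\,\phi(Z+gv)\le e^{g\varepsilon}\,\mathbb E\,\phi(Z)+\frac{e^{g\varepsilon}-1}{e^L-1}. \tag{5}$$

**Lemma 6.** There is an admissible $Z$ with $\mathbb E\|Z\|_\infty\le\mathsf E$. There is also an admissible $Z$ with $\|Z\|_\infty\le\mathsf W$ almost surely.

*Proof.* Fix an integer $K\ge1$. Let $q$ be the vector of column sums on datasets with $K2^k$ rows in $\{0,1\}^k$. Let $\mathcal M$ be an $(\varepsilon,\delta)$-DP mechanism for $q$ with expected error at most $\mathsf E+1/K$. For the second claim, take one whose error is at most $\mathsf W+1/K$ almost surely.

Given $\mathbf n=(n_u)_{u\in\{0,1\}^k}$ with entries in $\{1,\dots,K\}$, form a dataset $X_{\mathbf n}$ with one block of $K$ rows for each $u$. In block $u$, the first $n_u$ rows equal $u$ and the rest equal $\mathbf 1-u$. Choose $\mathbf n$ uniformly, and set $Z_K=\mathcal M(X_{\mathbf n})-q(X_{\mathbf n})$.

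Given $v$, let $u=(\mathbf 1+v)/2$. If $n_u\ge2$, obtain $\mathbf n'$ by decreasing $n_u$ by one. Then $X_{\mathbf n}$ and $X_{\mathbf n'}$ are neighbors, and
$$Z_K+v=\mathcal M(X_{\mathbf n})-q(X_{\mathbf n'}).$$
Apply privacy to this pair and average over $\mathbf n$. The map $\mathbf n\mapsto\mathbf n'$ is injective and $\Pr[n_u=1]=1/K$. Hence $Z_K$ satisfies (4) with $\delta+1/K$ in place of $\delta$.

The $Z_K$ have uniformly bounded first moments, so a subsequence converges weakly to some $Z$. The error bound passes to $Z$ by the portmanteau theorem. Inequality (4) passes to $Z$ for continuous $\phi$. It extends to Borel $\phi$ by approximation in $L^1$ of the sum of the laws of $Z$ and $Z+v$. ∎

### 4.2 The test functions

For $a>0$ and $x\in[-1,1]$, let $m_a(x)=G_a^{-1}(b_ax)$. For $|x|>1$, put $m_a(x)=\operatorname{sign}(x)$. The function $m_a$ is odd and nondecreasing. On $(-1,1)$ it satisfies
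$$m_a'(x)=b_a\big(1+aI(m_a(x))\big). \tag{6}$$
So, on this interval, $m_a'$ is even and nondecreasing in $|x|$.

**Lemma 7.** Let $0<\eta\le1/20$ and $|x|\le1-\eta$. Then:

- (a) $m_a'(x)\le1/\eta$ and $aI(m_a(x))\le\eta^{-2}$.
- (b) $m_a'(y)\ge(1-2\eta)\,m_a'(x)$ whenever $|y-x|\le\eta^2$.
- (c) $m'_{(1+\eta^2)a}(x)\ge(1-3\eta)\,m_a'(x)$.

*Proof.* We first show that
$$(1-x)^2\,m_a'(x)\ \text{ is nonincreasing on }[0,1). \tag{7}$$
Let $0<x<1$ and $m=m_a(x)$. Since $h_a(u)\ge au^2/2$,
$$b_a(1-x)=\int_m^1\frac{du}{h_a(u)}\le\frac{2(1-m)}{am}.$$
Also $\operatorname{artanh}m\le m/(1-m)$. By (6), $(\ln m_a')'(x)=ab_a\operatorname{artanh}m\le2/(1-x)$, which proves (7).

By symmetry, assume now that $0\le x\le1-\eta$.

(a) Monotonicity of $m_a'$ gives $(1-x)m_a'(x)\le1-m_a(x)\le1$. By (7), $h_a(m_a(x))=m_a'(x)/m_a'(0)\le\eta^{-2}$.

(b) This is clear if $|y|\ge x$. Otherwise $1-|y|\le(1+\eta)(1-x)$, and (7) gives $m_a'(y)\ge(1+\eta)^{-2}m_a'(x)$.

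(c) Let $\kappa=1+\eta^2$. From $h_a\le h_{\kappa a}\le\kappa h_a$ we get $b_{\kappa a}\ge b_a/\kappa$, and
$$G_a(m_{\kappa a}(x))\ge G_{\kappa a}(m_{\kappa a}(x))=b_{\kappa a}x\ge b_ax/\kappa .$$
So $m_{\kappa a}(x)\ge m_a(x/\kappa)$. By (6) and then (b),
$$m_{\kappa a}'(x)\ge\kappa^{-1}m_a'(x/\kappa)\ge(1-3\eta)\,m_a'(x).\qquad∎$$

Let $J$ be the least integer with $(1+\eta^2)^J\ge2\eta^{-3}$, so that $J=O(\eta^{-3})$. Put
$$a_j=\frac{\eta k}L(1+\eta^2)^j,\qquad 0\le j\le J.$$

**Lemma 8.** For every $x\in\mathbb R^k$ with $\|x\|_\infty\le1-\eta$, there is a $j\in\{0,\dots,J\}$ such that
$$S_j:=\sum_iI(m_{a_j}(x_i))\le(1-\eta)L,\qquad d_j:=\sum_im_{a_j}'(x_i)\ge(1-4\eta)A .$$

*Proof.* By Lemma 7(a), $S_J\le k/(a_J\eta^2)\le L/2$. Let $j$ be the least index with $S_j\le(1-\eta)L$. By (6), $d_l=b_{a_l}(k+a_lS_l)$ for every $l$.

If $j=0$, then (1) gives
$$d_0\ge kb_{a_0}=\frac{(k+a_0L)b_{a_0}}{1+\eta}\ge\frac A{1+\eta}.$$
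If $j\ge1$, then $S_{j-1}>(1-\eta)L$, so (1) gives $d_{j-1}\ge(1-\eta)A$. By Lemma 7(c), $d_j\ge(1-3\eta)d_{j-1}\ge(1-4\eta)A$. ∎

### 4.3 A strong converse

From now on, $V$ is uniform on $\{\pm1\}^k$ and independent of $Z$.

**Proposition 9.** Let $\varepsilon\le1$, $0<\eta\le1/20$ and $\eta^2\mu\ge16$. Every admissible $Z$ satisfies
$$\Pr\big[\|Z\|_\infty\le(1-9\eta)A/\varepsilon\big]\le6(J+1)\,e^{-\eta^3\mu/2}.$$

*Proof.* Set
$$r=(1-8\eta)A/\varepsilon,\qquad g=\lfloor\eta^2\mu r/A\rfloor,\qquad s=g/r,\qquad D=(1-7\eta)sA.$$
Since $A/r\le2$ and $A\ge\mu$,
$$\eta^2\mu/2\le sA\le\eta^2\mu,\qquad s\le\eta^2,\qquad g\varepsilon=(1-8\eta)sA. \tag{8}$$

Define the tests
$$\phi_j(y,v)=\min\Big\{e^L,\ \prod_i\big(1+v_i\,m_{a_j}(y_i/r)\big)\Big\}.$$
For each fixed $y$, we have $\mathbb E_V\phi_j(y,V)\le1$. Apply (5) to $e^{-L}\phi_j(\cdot,v)$ and average over $v$. Since $e^L/(e^L-1)\le2$,
$$\mathbb E\,\phi_j(Z+gV,V)\le3e^{g\varepsilon}. \tag{9}$$

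We claim that for each $z$ with $\|z\|_\infty\le(1-\eta)r$, some $j$ satisfies
$$\mathbb E_V\,\phi_j(z+gV,V)\ge e^D/2. \tag{10}$$

Let $x=z/r$, take $j$ from Lemma 8, and write $m=m_{a_j}$. Put
$$\Delta_i=(1-2\eta)\,s\,m'(x_i),\qquad \tilde m_i=\frac{m(x_i)}{1+\Delta_i}.$$
By Lemma 7(a), $0\le\Delta_i\le\eta$. By Lemma 7(b), for either sign $v_i$,
$$1+v_i\,m(x_i+sv_i)\ge1+v_i\,m(x_i)+\Delta_i=(1+\Delta_i)(1+v_i\tilde m_i).$$
Moreover,
$$\sum_i\ln(1+\Delta_i)\ge(1-\eta)(1-2\eta)\,s\,d_j\ge D.$$
Hence $\phi_j(z+gv,v)\ge\min\{e^L,e^D\rho(v)\}$, where $\rho(v)=\prod_i(1+v_i\tilde m_i)$.

The function $\rho$ is the density, relative to the uniform law, of the product law $Q$ on $\{\pm1\}^k$ with means $\tilde m_i$. Under $Q$, the variable $\ln\rho$ has mean $\sum_iI(\tilde m_i)\le S_j\le(1-\eta)L$. Its variance is
$$\sum_i(1-\tilde m_i^2)\operatorname{artanh}^2\tilde m_i\le\sum_i\tilde m_i^2\le2L,$$
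where the first inequality is $u^2\le\sinh^2u$ with $u=\operatorname{artanh}\tilde m_i$.

Since $D\le\eta^2L\le\eta L/2$, Chebyshev's inequality gives
$$Q[\ln\rho>L-D]\le\frac8{\eta^2L}\le\frac12.$$
Thus $\mathbb E_V\min\{e^L,e^D\rho(V)\}\ge e^D\,Q[\ln\rho\le L-D]\ge e^D/2$. This proves (10).

Sum (9) over $j$, and use (10) and (8):
$$\Pr\big[\|Z\|_\infty\le(1-\eta)r\big]\le6(J+1)e^{g\varepsilon-D}=6(J+1)e^{-\eta sA}\le6(J+1)e^{-\eta^3\mu/2}.$$
Finally, $(1-\eta)r\ge(1-9\eta)A/\varepsilon$. ∎

### 4.4 Completing the proof

For the first two bounds we may assume that $\mu$ is large, by increasing $C$. Take $\eta=\mu^{-1/4}$. The probability in Proposition 9 is then at most $\eta$. Lemma 6 gives $\mathsf E\ge(1-\eta)(1-9\eta)A/\varepsilon$, which is the first bound.

Now let $Z$ be admissible with $\|Z\|_\infty\le\mathsf W$ almost surely. Apply (5) to the indicator of $\{\pm y_i>\mathsf W\}$, with $v=\pm\mathbf 1$. For $g\varepsilon\le L$, this gives
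$$\Pr\big[|Z_i|>\mathsf W-g\big]\le2\,\frac{e^{g\varepsilon}-1}{e^L-1}\le2e^{g\varepsilon-L}. \tag{11}$$

Take $g=\lfloor(L-\ln4k)_+/\varepsilon\rfloor$. A union bound shows that $\Pr[\|Z\|_\infty\le\mathsf W-g]\ge1/2$. By Proposition 9, $\mathsf W-g\ge(1-9\eta)A/\varepsilon$. Therefore
$$\varepsilon\mathsf W\ge(1-9\eta)A+L-\ln(4k)-1 .$$
Since $A\ge\sqrt{k\mu}$, we have $\ln(4k)+1=O(A/\sqrt\mu)$. The second bound follows.

For the third bound, let $\mu$ be arbitrary and take $g=\lfloor(L-1)_+/\varepsilon\rfloor$. The probability in (11) is then less than one, so $\mathsf W\ge g\ge(L-2)/\varepsilon$. ∎

## 5. Fixed privacy parameters: proof of Theorem 3

We use the standard identities for the Gaussian privacy profile (see [BW18]):
$$H(\sigma)=\max_\tau\big[\bar\Phi(\tau-1/\sigma)-e^\varepsilon\bar\Phi(\tau)\big]=\mathbb E\,(1-e^{\varepsilon-\xi})_+,\qquad \xi\sim N\Big(\frac1{2\sigma^2},\frac1{\sigma^2}\Big). \tag{12}$$
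Writing $\varphi$ for the standard normal density, differentiation gives $H'(\sigma)=-\sigma^{-2}\varphi(\varepsilon\sigma-\frac1{2\sigma})$. Thus $H$ decreases strictly and continuously from $H(0):=1$ to $0$.

### 5.1 Upper bound

Fix $\sigma>\sigma_*$ and let $r=\pi\sigma\sqrt k$. Add noise $rU_i$ to the $i$th answer, where the $U_i$ are i.i.d. with density $e^{-B(u)}=\cos^2(\pi u/2)$ on $(-1,1)$. The error is always at most $r$. We have $B'(u)=\pi\tan(\pi u/2)$ and $B''(u)=\frac{\pi^2}2\sec^2(\pi u/2)$, so
$$\mathbb EB'(U_i)=0,\qquad \mathbb EB'(U_i)^2=\mathbb EB''(U_i)=\pi^2.$$

Consider any sequence, indexed by $k$, of deterministic analysts and neighboring pairs. Define $v_i$ as in Section 3.2. Append $k$ further rounds, each with difference $v_i=(1-k^{-1}\sum_{j\le k}v_j^2)^{1/2}$. The original transcript is a function of the longer one, so it suffices to prove privacy of the latter. Now $\sum_{i\le2k}v_i^2=k$, and under $X$ each $v_i$ is a function of $U_1,\dots,U_{i-1}$.

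The log-likelihood ratio under $X$ is
$$\xi_k=\sum_{i\le 2k}\big[B(U_i+v_i/r)-B(U_i)\big],$$
where $B=\infty$ outside $(-1,1)$. The least valid $\delta$ for this ordered pair is $\mathbb E(1-e^{\varepsilon-\xi_k})_+$.

With probability $1-O(k^{-1/5})$, every $i$ has $1-|U_i|\ge k^{-2/5}$. Within distance $1/r$ of such a point, $B''$ changes by a factor $1+O(k^{-1/10})$. On this event, Taylor's theorem gives
$$\xi_k=\frac1r\sum_iv_iB'(U_i)+\frac{1+O(k^{-1/10})}{2r^2}\sum_iv_i^2B''(U_i).$$

The first term is a martingale sum whose conditional variances add up to exactly $\sigma^{-2}$. Lindeberg's condition holds because $|v_i|\le1$ and $B'(U_i)$ is square integrable. By the martingale central limit theorem [HH80, Section 3.2], this term converges in law to $N(0,\sigma^{-2})$.

Also, $k^{-1}\sum_iv_i^2B''(U_i)\to\pi^2$ in probability. To see this, truncate $B''$ at a large constant. Apply Chebyshev's inequality to the centered bounded part, which is a martingale sum, and Markov's inequality to the remainder.

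So $\xi_k$ converges in law to the variable $\xi$ in (12). Hence $\mathbb E(1-e^{\varepsilon-\xi_k})_+\to H(\sigma)<\delta$. Since the sequence was arbitrary, the mechanism is $(\varepsilon,\delta)$-DP for all large $k$. Therefore $\limsup\mathsf W/\sqrt k\le\pi\sigma_*$.

### 5.2 Lower bound

Write $[y]=\|y\|_\infty/(\pi\sqrt k)$.

**Lemma 10.** Fix $0<\sigma_1<\sigma_2$. There are Borel tests $\phi(y,v)\in[0,1]$ such that, as $k\to\infty$, uniformly over $[z]\le\sigma_1$,
$$\mathbb E_V\big[\phi(z+V,V)-e^\varepsilon\phi(z,V)\big]\ge H(\sigma_2)-o(1).$$

*Proof.* Choose $\alpha\in(0,1)$ with $\sigma_2\sqrt{1-\alpha}>\sigma_1$. Let $\tau$ attain the maximum in (12) for $\sigma_2$. Put
$$\omega=\frac1{2\sigma_2\sqrt{(1-\alpha)k}},\qquad \psi(y)=(\tan\omega y_i)_{i\le k},\qquad \nu(y)=\sqrt{\|\psi(y)\|_2^2+\alpha k}.$$
With $\zeta\sim N(0,1)$, define
$$\phi(y,v)=\Pr_\zeta\big[\langle v,\psi(y)\rangle+\sqrt{\alpha k}\,\zeta>\tau\,\nu(y)\big]$$
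when $\omega\|y\|_\infty<\pi/2$, and $\phi(y,v)=0$ otherwise.

If $[z]\le\sigma_1$ and $k$ is large, then $\omega(\|z\|_\infty+1)$ is below $\pi/2$ by a fixed margin. Taylor's theorem and the AM–GM inequality give, for every $v\in\{\pm1\}^k$,
$$\begin{aligned}\langle v,\psi(z+v)-\psi(z)\rangle&=\omega\big(k+\|\psi(z)\|_2^2\big)+O(1)\\&=\omega\big((1-\alpha)k+\nu(z)^2\big)+O(1)\ \ge\ \nu(z)/\sigma_2-O(1).\end{aligned}$$
Also $|\nu(z+v)-\nu(z)|\le\|\psi(z+v)-\psi(z)\|_2=O(1)$, while $\nu(z)\ge\sqrt{\alpha k}$.

Let $Y=(\langle V,\psi(z)\rangle+\sqrt{\alpha k}\,\zeta)/\nu(z)$. Then
$$\mathbb E_V\phi(z,V)=\Pr[Y>\tau],\qquad \mathbb E_V\phi(z+V,V)\ge\Pr\big[Y>\tau-1/\sigma_2+O(k^{-1/2})\big].$$
The variable $Y$ has variance one. It is the sum of a Gaussian and independent centered terms of size $O(k^{-1/2})$. By the Berry–Esseen theorem, it converges to $N(0,1)$ uniformly in $z$. The lemma now follows from (12). ∎

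Let $Z=Z^{(k)}$ be admissible for each $k$, and fix $\eta>0$. For integers $0\le j\le\eta^{-2}$, let $\chi_j(x)=(1-|x/\eta-j|)_+$. Let $\phi_j$ be the test of Lemma 10 with $\sigma_1=(j+1)\eta$ and $\sigma_2=(j+2)\eta$.

Apply (4) to $\sum_j\chi_j([y])\,\phi_j(y,v)\in[0,1]$, and average over $v$. Since $\chi_j([z+v])=\chi_j([z])+o(1)$ uniformly in $z$ and $v$,
$$\mathbb E\sum_j\chi_j([Z])\,H((j+2)\eta)\le\delta+o(1).$$
As $\eta\to0$, the function $\sum_j\chi_j(x)H((j+2)\eta)$ converges to $H(x)$ uniformly on $[0,\infty)$. Hence
$$\limsup_{k\to\infty}\ \mathbb E\,H([Z])\le\delta. \tag{13}$$
By Lemma 6 and strict monotonicity of $H$, this gives $\liminf\mathsf W/\sqrt k\ge\pi\sigma_*$.

Now suppose that $\varepsilon\le1$ and $\delta\le1/10$. By (12), $H(1)\ge\bar\Phi(\frac12)-e\,\bar\Phi(\frac32)>0.12$, so $\sigma_*>1$. The derivative
$$(\ln|H'|)'(\sigma)=\frac1{4\sigma^3}-\frac2\sigma-\varepsilon^2\sigma$$
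changes sign exactly once, at some $\sigma_0<1$. Thus $H$ is concave on $[0,\sigma_0]$ and convex on $[\sigma_0,\infty)$.

The tangent to $H$ at $\sigma_*$ therefore lies below $H$ on $[\sigma_0,\infty)$. Its value at $0$ is at most $\delta+1/\sqrt{2\pi}<H(0)$. By concavity, it also lies below $H$ on $[0,\sigma_0]$. Consequently
$$\mathbb E\,H([Z])\ge\delta+H'(\sigma_*)\Big(\frac{\mathbb E\|Z\|_\infty}{\pi\sqrt k}-\sigma_*\Big).$$
Since $H'(\sigma_*)<0$, inequality (13) and Lemma 6 give $\liminf\mathsf E/\sqrt k\ge\pi\sigma_*$. Together with $\mathsf E\le\mathsf W$ and Section 5.1, this proves Theorem 3. ∎

## 6. What remains open

When $L=\Theta(k)$, we determine $\mathsf E$ asymptotically, but we determine $\mathsf W$ only within a factor $2+o(1)$:
$$(1-o(1))(A+L)\le\varepsilon\mathsf W\le(\sqrt A+\sqrt L)^2.$$
Also, Lemma 6 lets the number of rows tend to infinity. We do not determine how many rows are needed for the sharp lower bounds to apply.
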